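\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[square,numbers]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ID}{\,\mathrm{I}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\conP}{\stackrel{\mathcal P}{\to}}
\newcommand{\conD}{\stackrel{\mathcal D}{\to}}
\newcommand{\est}{\widehat{\|\beta\|_2^2}}
\newcommand{\pfend}{\hfill$\blacksquare$\medskip}

\title{A Short Proof of Asymptotic Normality for a Quadratic Functional\\ in Moderate-Dimensional Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared norm of a regression parameter can be estimated by removing the bias from the squared norm of the ordinary least squares estimator. Guo and Cheng showed that this estimator is asymptotically normal when $p_n/n\to\tau\in[0,1)$, without Gaussian or sparsity assumptions. Their proof checks the conditions of a martingale central limit theorem through sixteen lemmas.

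This paper gives a proof with three short lemmas. Conditionally on the design, Stein's method reduces the theorem to three moment bounds, and all three follow from deleting a single observation. The argument treats fixed and diverging dimension together, needs only four moments of the errors, and yields a rate of convergence. As in the original proof, random matrix theory is used only to locate the extreme eigenvalues of the sample covariance matrix.
\end{abstract}

\section{Introduction}\label{sec1}

Inference on the overall size of the coefficients is a basic problem in linear regression. Consider the model
\begin{equation}\label{model}
Y_i=X_i^T\beta_0+\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where $\beta_0\in\mathbb R^{p_n}$ is unknown, the covariates $X_i$ are i.i.d.\ and centered with covariance $\Sigma$, and the errors $\epsilon_i$ are i.i.d.\ and centered with variance $\sigma_\epsilon^2$. In matrix form, $Y=X\beta_0+\epsilon$. The ordinary least squares (OLS) estimators are
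\[
\hat\beta=(X^TX)^{-1}X^TY,\qquad \hat\sigma_\epsilon^2=\frac{\|Y-X\hat\beta\|_2^2}{n-p_n},
\]
and the signal-to-noise ratio is $\SNR=\beta_0^T\Sigma\beta_0/\sigma_\epsilon^2$.

When $p_n$ is comparable to $n$, the bias of $\|\hat\beta\|_2^2$ cannot be neglected. Guo and Cheng \cite{GC} therefore studied
\begin{equation}\label{estimator}
\est=\|\hat\beta\|_2^2-\hat\sigma_\epsilon^2\,\tr\{(X^TX)^{-1}\}.
\end{equation}
Their main result, Theorem 1 of \cite{GC}, is that \eqref{estimator} is asymptotically normal in fixed, low and moderate dimension, with one variance formula for all three regimes. They write the estimation error as a martingale and apply the central limit theorem (CLT) of \cite{HB}. The predictable variation splits into six sums, which are estimated entry by entry, with up to four observations left out at a time. This takes their Lemmas 1, 2 and S.1--S.14.

Our contribution is a short proof of the full theorem. Given $X$, the rescaled error is a linear-quadratic form $\xi^TA\xi+b^T\xi$ in the standardized errors $\xi$. Two observations remove most of the work.
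\begin{itemize}
\item The martingale decomposition involves the triangular part of $A$. Stein's identity involves the square of its off-diagonal part instead, and this is controlled by the operator norm of $A$. No mixed moments of the entries of $A$ are needed.
\item The diagonal of $A$ must be negligible, since the limiting variance does not involve the skewness or kurtosis of the errors. We have $\tr(A)=0$ and $A_{ii}=w_i^2a_i$ with $0<w_i\le1$, which forces $\sum_iA_{ii}^2\le\sum_i(a_i-\mu)^2$ for \emph{every} $\mu$. So it is enough that the $a_i$ are close to a common value, and that value never has to be evaluated.
\end{itemize}
Three standard results are quoted, and they are stated in Section \ref{tools}: the Bai--Yin bound on extreme eigenvalues, the Efron--Stein inequality, and Stein's lemma. The first two are also used in \cite{GC}, and the third takes the place of the martingale CLT.

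\medskip
\noindent{\bf Related Works}. We know of no proof of the theorem other than that of \cite{GC}, and we keep two of its ideas. One is to combine the Efron--Stein inequality with the Sherman--Morrison formula (their Lemma 2), a leave-one-out technique for which they refer to El Karoui \cite{EK}. The other is to center the diagonal by a trace identity (their Lemma S.13). The near constancy of the leverages, which underlies the smallness of the diagonal, is studied in \cite{AY}.

Normal approximation of quadratic forms is classical; see \cite{dJ} for matrices with zero diagonal and \cite{GTT} for matrices with a small one. Bounds by Stein's method appear in \cite[Section 3.1]{Ch} and \cite{SZ}. Our Lemma \ref{lem3} is a routine variant of these with a linear term. We claim no novelty for it and prove it in full. In regression with many covariates, Kline, Saggio and S{\o}lvsten \cite{KSS} used the method of \cite{Ch} for a different, leave-out estimator, whose quadratic form has zero diagonal by construction.

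Section \ref{sec2} states the theorem and the lemmas behind it. Section \ref{sec3} applies the same estimates to the studentized statistic. All proofs are in the Appendix.

\medskip
\noindent{\bf Notation}. We write $p=p_n$. The symbol $\|\cdot\|_2$ stands for the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. An event $K$ has indicator $\ID(K)$ and complement $\bar K$. The identity matrix of order $n$ is $I_n$, and $N$ is a standard normal variable. We write $a\lesssim b$ if $a\le Cb$ for all large $n$, with a nonrandom constant $C$ that depends on neither $n$ nor the index $i$ of an observation. If also $b\lesssim a$, we write $a\asymp b$. When $X^TX$ is singular, the estimators may be given arbitrary values.

\section{Asymptotic Normality of the Quadratic Functional}\label{sec2}

This section states the main theorem and reduces it to one lemma about the design and one about the errors. We assume $p/n\to\tau\in[0,1)$ and the following.

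\medskip
\noindent{\bf Condition A.}
\begin{itemize}
\item[A1.] $X_i=\Sigma^{1/2}Z_i$, where the $Z_i$ are i.i.d.\ vectors whose coordinates $z_{ij}$ are independent with mean $0$ and variance $1$. For a fixed $c^*>0$, $\pr(|z_{ij}|\ge t)\le2\exp(-c^*t^2)$ for all $t>0$.
\item[A2.] The $\epsilon_i$ are i.i.d.\ and independent of $X$, with mean $0$, variance $\sigma_\epsilon^2>0$ and $\E(\epsilon_i^4)=O(\sigma_\epsilon^4)$.
\item[A3.] The eigenvalues of $\Sigma$ lie in a fixed compact subinterval of $(0,\infty)$.
\end{itemize}
These conditions are implied by those of \cite{GC}, which also require $\E(\epsilon_i^8)=O(\sigma_\epsilon^8)$, a lower bound on $\sigma_\epsilon^2$, and bounded coordinates of $\beta_0$. As in \cite{GC}, $\beta_0$ and $\sigma_\epsilon^2$ may depend on $n$, except in the case called ``$p$ fixed''.

Let $U=X/\sqrt n$, with rows $u_i^T$, and let $S=U^TU$ and $S_i=S-u_iu_i^T$. Put
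\[
x_1=4(1+\sqrt\tau)^2\lambda_{\max}(\Sigma),\qquad x_2=(1-\sqrt\tau)^2\lambda_{\min}(\Sigma)/4 .
\]
Let $K$ be the event that all eigenvalues of $S$ lie in $(x_2,x_1)$; this is the event $K$ of \cite{GC}. Let $K_i$ be the same event for $S_i$, and let $L=K\cap K_1\cap\cdots\cap K_n$.

\begin{lemma}\label{lem1}
Under Conditions $\mathrm{A1}$ and $\mathrm{A3}$, $\pr(\bar L)=O(n^{-2})$.
\end{lemma}

Define $T_n=\zeta_n^{-1}(\est-\|\beta_0\|_2^2)$, where
\begin{align*}
\zeta_n^2={}&4\sigma_\epsilon^2\,\beta_0^T\E\{(X^TX)^{-1}\ID(K)\}\beta_0+2\sigma_\epsilon^4\,\E\,\tr\{(X^TX)^{-2}\ID(K)\}\\
&+2\sigma_\epsilon^4\,[\E\,\tr\{(X^TX)^{-1}\ID(K)\}]^2/(n-p).
\end{align*}
Let $\mathcal H$ be the class of $1$-Lipschitz functions $h:\mathbb R\to[-1,1]$.

\begin{theorem}\label{thm1}
Assume $\tau\in[0,1)$ and Condition $\mathrm A$ for \eqref{model}.
\begin{itemize}
\item[$\mathrm{(a)}$] If $p+n\,\SNR\to\infty$, then $T_n\conD N(0,1)$. In particular, this holds if $p\to\infty$, or if $p$ is fixed and $\beta_0\ne0$.
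\item[$\mathrm{(b)}$] If $p^{1/2}/n=o(\SNR)$, then $\est/\|\beta_0\|_2^2\conP1$.
\item[$\mathrm{(c)}$] With $\delta_n=n^{-1/2}+(p+n\,\SNR)^{-1/2}$,
\[
\E\sup_{h\in\mathcal H}\big|\E\{h(T_n)\mid X\}-\E h(N)\big|\lesssim\delta_n .
\]
\end{itemize}
\end{theorem}

Parts (a) and (b) contain Theorem 1 of \cite{GC}. Part (c) is what the proof gives directly.

\begin{remark}\rm
The fixed-design statement of \cite{GC} also follows. Suppose $\delta_n\to0$, and let $\mathcal X_n$ be the set of designs at which the supremum in (c) is at most $\delta_n^{1/2}$. By Markov's inequality, $\pr(X\in\mathcal X_n)\to1$. Along any sequence of designs in $\mathcal X_n$, the conditional law of $T_n$ tends to $N(0,1)$, and the proof of (b) applies conditionally.
\end{remark}

To describe the proof, set
\[
\xi=\epsilon/\sigma_\epsilon,\qquad \theta=\sqrt n\,\beta_0/\sigma_\epsilon,\qquad s=n\zeta_n/\sigma_\epsilon^2 .
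\]
Let $G=S^{-1}$ on $K$ and $G=0$ off $K$. Define
\[
\gamma=\frac{\tr(G)}{n-p},\qquad A=UG^2U^T-\gamma\,(I_n-UGU^T),\qquad b=2UG\theta .
\]
On $K$ we have
\begin{equation}\label{ols}
\sqrt n\,\hat\beta/\sigma_\epsilon=\theta+GU^T\xi,\qquad \hat\sigma_\epsilon^2/\sigma_\epsilon^2=\xi^T(I_n-UGU^T)\xi/(n-p).
\end{equation}
Substituting these into \eqref{estimator} gives
\begin{equation}\label{form}
T_n=(\xi^TA\xi+b^T\xi)/s\qquad\text{on }K.
\end{equation}

On $K$, the matrix $UGU^T$ is the projection onto the column space of $U$. Hence the eigenvalues of $A$ are those of $G$, together with $-\gamma$ repeated $n-p$ times. Off $K$, both $A$ and $b$ vanish. In either case
\begin{equation}\label{spec}
\tr(A)=0,\qquad \|A\|_2\lesssim1,\qquad \|A\|_F^2\lesssim p,
\end{equation}
and
\begin{equation}\label{V}
V:=\|b\|_2^2+2\|A\|_F^2=4\,\theta^TG\theta+2\,\tr(G^2)+2\{\tr(G)\}^2/(n-p).
\end{equation}
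By definition, $s^2$ is the right side of \eqref{V} with each of $\theta^TG\theta$, $\tr(G^2)$ and $\tr(G)$ replaced by its expectation. Since $\pr(K)\to1$ and the eigenvalues of $G$ are of order one on $K$,
\begin{equation}\label{size}
V\lesssim s^2,\qquad s^2\asymp p+\|\theta\|_2^2,\qquad \|\theta\|_2^2\asymp n\,\SNR .
\end{equation}

The next lemma contains everything else we need about the design.

\begin{lemma}\label{lem2}
Under Conditions $\mathrm{A1}$ and $\mathrm{A3}$,
\[
\E\sum_{i=1}^nb_i^4\lesssim\frac{s^4}{n},\qquad \E|V-s^2|\lesssim\frac{s^2}{\sqrt n},\qquad \E\sum_{i=1}^nA_{ii}^2\lesssim\frac pn .
\]
\end{lemma}

The last lemma concerns the errors alone, and in it $A$ and $b$ are deterministic.

\begin{lemma}\label{lem3}
Let $\xi_1,\ldots,\xi_n$ be independent with mean $0$, variance $1$ and $\E(\xi_i^4)\le\kappa$. Let $A$ be a symmetric $n\times n$ matrix with $\tr(A)=0$, let $b\in\mathbb R^n$, and suppose that $V=\|b\|_2^2+2\|A\|_F^2\le\kappa$. Then for every $1$-Lipschitz $h$,
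\[
|\E h(\xi^TA\xi+b^T\xi)-\E h(N)|\le C_\kappa\Big\{|V-1|+\|A\|_2+\Big(\sum_iA_{ii}^2\Big)^{1/2}+\Big(\sum_ib_i^4\Big)^{1/2}\Big\},
\]
where $C_\kappa$ depends only on $\kappa$.
\end{lemma}

\section{Application}\label{sec3}

Tests and confidence intervals for $\|\beta_0\|_2^2$ require an estimate of $\zeta_n^2$. The one proposed in \cite{GC} is
\[
\hat\zeta_n^2=4\hat\sigma_\epsilon^2\,\hat\beta^T(X^TX)^{-1}\hat\beta-2\hat\sigma_\epsilon^4\,\tr\{(X^TX)^{-2}\}+2\hat\sigma_\epsilon^4\,[\tr\{(X^TX)^{-1}\}]^2/(n-p).
\]
Its consistency, which is their Theorem 3, follows from Lemma \ref{lem2} in a few lines. It is not used in the proof of Theorem \ref{thm1}.

\begin{corollary}\label{cor1}
Under the conditions of Theorem \ref{thm1}$\mathrm{(a)}$, $\hat\zeta_n^2/\zeta_n^2\conP1$. Hence $(\est-\|\beta_0\|_2^2)/\hat\zeta_n\conD N(0,1)$.
\end{corollary}

\bigskip
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
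\begin{center}\bf\Large Appendix\end{center}

\section{Standard results used in the proofs}\label{tools}

\noindent{\bf Extreme eigenvalues.} Let $Z$ be an $m\times q$ matrix with $q/m\to y\in(0,1)$. Suppose its entries are independent, with mean $0$, variance $1$ and tails bounded by $2\exp(-ct^2)$ for a fixed $c>0$. Then for any $\delta,\ell>0$, with probability $1-O(m^{-\ell})$,
\begin{equation}\label{BY}
(1-\sqrt y)^2-\delta\le\lambda_{\min}(Z^TZ/m)\le\lambda_{\max}(Z^TZ/m)\le(1+\sqrt y)^2+\delta .
\end{equation}
This is the Bai--Yin theorem \cite{BY} with a polynomial tail. In this form it is contained in \cite[Theorem 3.1(iii)]{PY}. Guo and Cheng obtain their eigenvalue bound, with the same tail, from \cite[Theorem 9.13]{BS} by truncation.

\medskip
\noindent{\bf Efron--Stein inequality} (\cite{ES}; \cite[Theorem 3.1]{BLM}). Let $F$ and $F_1,\ldots,F_n$ be square-integrable functions of independent $u_1,\ldots,u_n$, where $F_i$ does not involve $u_i$. Then $\var(F)\le\sum_i\E(F-F_i)^2$.

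\medskip
\noindent{\bf Stein's lemma} (\cite[Lemma 2.4]{CGS}). For every $1$-Lipschitz $h$ there is a bounded function $f$ with $f'(x)-xf(x)=h(x)-\E h(N)$, such that $|f'|\le1$ and $f'$ is $2$-Lipschitz.

\medskip
We also use two elementary moment bounds. Let $z$ have independent coordinates with mean $0$, variance $1$ and fourth moments at most $\kappa$. For a symmetric matrix $M$, expanding the square gives $\var(z^TMz)=\sum_j(\E z_j^4-1)M_{jj}^2+2\sum_{j\ne k}M_{jk}^2$. Therefore
\begin{equation}\label{mom}
\var(z^TMz)\le2\kappa\|M\|_F^2,\qquad \E(v^Tz)^4\le3\kappa\|v\|_2^4,
\end{equation}
where the second bound follows from the first with $M=vv^T$.

\section{Proofs of the results}\label{proofs}

\noindent{\bf Proof of Lemma \ref{lem1}:} Fix $y\in(\tau,1)$ so close to $\tau$ that both numbers $(1\pm\sqrt y)^2$ lie in the open interval $J$ with endpoints $(1-\sqrt\tau)^2/4$ and $4(1+\sqrt\tau)^2$. Append independent standard normal columns to $Z=(z_{ij})$ until it has $\lfloor yn\rfloor$ columns, and apply \eqref{BY} with $\ell=3$ and small $\delta$. The eigenvalues of a principal submatrix lie between the extreme eigenvalues of the whole matrix. So those of $Z^TZ/n$ lie in $J$ with probability $1-O(n^{-3})$. Since $S=\Sigma^{1/2}(Z^TZ/n)\Sigma^{1/2}$, we get $\pr(\bar K)=O(n^{-3})$.

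The same argument with $n-1$ rows gives $\pr(\bar K_i)=\pr(\bar K_1)=O(n^{-3})$, and a union bound finishes the proof.
\pfend

\noindent{\bf Proof of Theorem \ref{thm1}:} Condition on $X$ and apply Lemma \ref{lem3} to $A/s$ and $b/s$. Its hypotheses hold with a fixed $\kappa$, by Condition A2, \eqref{spec} and \eqref{size}. By \eqref{form} and $|h|\le1$, uniformly in $h\in\mathcal H$,
\[
\big|\E\{h(T_n)\mid X\}-\E h(N)\big|\lesssim\frac{|V-s^2|}{s^2}+\frac{1+(\sum_iA_{ii}^2)^{1/2}}{s}+\frac{(\sum_ib_i^4)^{1/2}}{s^2}+\ID(\bar K).
\]
By Lemmas \ref{lem1} and \ref{lem2} and Jensen's inequality, the right side has expectation $\lesssim n^{-1/2}+s^{-1}$. In view of \eqref{size}, this proves (c).

Part (a) follows, because bounded Lipschitz functions determine convergence in distribution. If $p$ is fixed and $\beta_0\ne0$, then $\SNR$ is bounded below, so this case is covered.

The hypothesis of (b) says that $\|\theta\|_2^2/\sqrt p\to\infty$. Then $T_n=O_\pr(1)$ by (a), and $s\lesssim\sqrt p+\|\theta\|_2=o(\|\theta\|_2^2)$. Hence $\est/\|\beta_0\|_2^2-1=sT_n/\|\theta\|_2^2\conP0$.
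\pfend

\noindent{\bf Proof of Lemma \ref{lem2}:} Let $G_i=S_i^{-1}$ on $K_i$ and $G_i=0$ off $K_i$. Then $\|G_i\|_2\lesssim1$, and $G_i$ is independent of $u_i=\Sigma^{1/2}Z_i/\sqrt n$. Applying \eqref{mom} to $Z_i$ conditionally on $G_i$, we get
\begin{gather}
\E(\theta^TG_iu_i)^4\lesssim\|\theta\|_2^4/n^2\lesssim s^4/n^2,\qquad \E\|u_i\|_2^4\lesssim p^2/n^2\lesssim s^4/n^2,\label{m1}\\
\E\{u_i^TG_i^ku_i-\tr(\Sigma G_i^k)/n\}^2\lesssim p/n^2,\qquad k=1,2.\label{m2}
\end{gather}
Put $w_i=(1+u_i^TG_iu_i)^{-1}\in(0,1]$. On $L$, the Sherman--Morrison formula gives
\begin{equation}\label{SM}
G_i-G=w_i\,G_iu_iu_i^TG_i,\qquad Gu_i=w_i\,G_iu_i,\qquad 1-u_i^TGu_i=w_i .
\end{equation}

\emph{The linear term.} On $L$ we have $b_i=2w_i\theta^TG_iu_i$, and everywhere $\sum_ib_i^4\le V^2\lesssim s^4$. By \eqref{m1} and Lemma \ref{lem1},
\[
\E\sum_ib_i^4\lesssim s^4/n+s^4\pr(\bar L)\lesssim s^4/n .
\]

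\emph{The variance.} Let $F(G)$ be any one of $\theta^TG\theta$, $\tr(G)$ and $\tr(G^2)$. By \eqref{SM}, on $L$ the difference $F(G_i)-F(G)$ equals, respectively,
\[
w_i(\theta^TG_iu_i)^2,\qquad w_i\,u_i^TG_i^2u_i,\qquad w_i\,u_i^TG_i(G_i+G)G_iu_i .
\]
The last two are nonnegative and $\lesssim\|u_i\|_2^2$. Off $L$ we use $|F(G_i)-F(G)|\lesssim s^2$. So \eqref{m1} and Lemma \ref{lem1} give $\E\{F(G_i)-F(G)\}^2\lesssim s^4/n^2$, and the Efron--Stein inequality gives $\var\{F(G)\}\lesssim s^4/n$.

Since $0\le\tr(G)\lesssim n-p$, we also have
\[
\big|\{\tr(G)\}^2-\{\E\,\tr(G)\}^2\big|/(n-p)\lesssim|\tr(G)-\E\,\tr(G)| .
\]
Comparing \eqref{V} with $s^2$ term by term now yields $\E|V-s^2|\lesssim s^2/\sqrt n$.

\emph{The diagonal.} On $L$, \eqref{SM} gives $A_{ii}=\|Gu_i\|_2^2-\gamma w_i=w_i^2a_i$, where
\[
a_i=u_i^TG_i^2u_i-\gamma\,(1+u_i^TG_iu_i).
\]
Since $w_i\le1$, we have $A_{ii}^2\le A_{ii}a_i$. Since $\sum_iA_{ii}=0$, it follows that $\sum_iA_{ii}^2\le\sum_iA_{ii}(a_i-\mu)$ for any $\mu$, random or not. By the Cauchy--Schwarz inequality,
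\begin{equation}\label{key}
\sum_iA_{ii}^2\le\sum_i(a_i-\mu)^2\qquad\text{on }L.
\end{equation}

Take $\mu=\tr(\Sigma G^2)/n-\gamma\{1+\tr(\Sigma G)/n\}$. As $0\le\gamma\lesssim1$,
\[
|a_i-\mu|\lesssim\sum_{k=1}^2\Big\{\big|u_i^TG_i^ku_i-\tr(\Sigma G_i^k)/n\big|+\big|\tr\{\Sigma(G_i^k-G^k)\}\big|/n\Big\}.
\]
On $L$, the matrices $G_i-G$ and $G_i^2-G^2=G_i(G_i-G)+(G_i-G)G$ have bounded norm and rank at most two. So the last trace is $O(1)$, and \eqref{m2} gives $\E\{(a_i-\mu)^2\ID(L)\}\lesssim p/n^2$. Using \eqref{key} on $L$ and $\|A\|_F^2\lesssim p$ off $L$, we conclude that
\[
\E\sum_iA_{ii}^2\lesssim p/n+p\,\pr(\bar L)\lesssim p/n .
\]
\pfend

\noindent{\bf Proof of Lemma \ref{lem3}:} In this proof the implied constants depend only on $\kappa$. Let $d^2=\sum_iA_{ii}^2$, and let $B$ be $A$ with its diagonal set to zero. Then $\|B\|_2\le2\|A\|_2$, and $d$, $\|B\|_F$ and $\|b\|_2$ are all $\lesssim1$. Since $\tr(A)=0$, the variable $\xi^T(A-B)\xi$ has mean zero, and its variance is $\lesssim d^2$ by \eqref{mom}. At a cost $\lesssim d$, we may therefore replace $\xi^TA\xi+b^T\xi$ by $W=\xi^TB\xi+b^T\xi$.

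Put $r=B\xi$, $\ell_i=b_i+r_i$ and $y_i=b_i+2r_i$. Let $W_i$ be $W$ with $\xi_i$ set to zero. Because $B_{ii}=0$, the triple $(\ell_i,y_i,W_i)$ is independent of $\xi_i$, and
\[
W=\sum_i\xi_i\ell_i,\qquad W=W_i+\xi_iy_i .
\]
Take $f$ from Stein's lemma. Then
\[
|f(W)-f(W_i)-\xi_iy_if'(W_i)|\le\xi_i^2y_i^2,\qquad |f'(W)-f'(W_i)|\le2|\xi_iy_i| .
\]
By independence, $\E\{\xi_i\ell_if(W_i)\}=0$ and $\E\{\xi_i^2\ell_iy_if'(W_i)\}=\E\{\ell_iy_if'(W_i)\}$. Hence
\[
\big|\E\{\xi_i\ell_if(W)\}-\E\{\ell_iy_if'(W)\}\big|\le(\E|\xi_i|^3+2)\,\E(|\ell_i|y_i^2)\lesssim|b_i|^3+\E|r_i|^3 .
\]
Summing over $i$ and writing $\Gamma=\sum_i\ell_iy_i$, we obtain
\begin{equation}\label{stein}
|\E h(W)-\E h(N)|=|\E\{f'(W)-Wf(W)\}|\lesssim\E|\Gamma-1|+\sum_i|b_i|^3+\sum_i\E|r_i|^3 .
\end{equation}

It remains to bound these three terms. First, $\Gamma=\|b\|_2^2+3b^TB\xi+2\xi^TB^2\xi$ has mean $V-2d^2$. By \eqref{mom}, its standard deviation is $\lesssim\|Bb\|_2+\|B^2\|_F\lesssim\|B\|_2$. Thus $\E|\Gamma-1|\lesssim|V-1|+d+\|A\|_2$.

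Second, $\sum_i|b_i|^3\le\|b\|_2(\sum_ib_i^4)^{1/2}\lesssim(\sum_ib_i^4)^{1/2}$.

Third, let $B_i$ be the $i$th row of $B$. By \eqref{mom} again,
\[
\sum_i\E|r_i|^3\lesssim\sum_i\|B_i\|_2^3\le\|B\|_2\|B\|_F^2\lesssim\|A\|_2 .
\]
Inserting the three bounds into \eqref{stein} proves the lemma.
\pfend

\noindent{\bf Proof of Corollary \ref{cor1}:} Put $\rho=\hat\sigma_\epsilon^2/\sigma_\epsilon^2$ and $\hat\theta=\theta+GU^T\xi$. By \eqref{ols} and \eqref{mom}, $\rho\conP1$, and on $K$
\[
n^2\hat\zeta_n^2/\sigma_\epsilon^4=4\rho\,\hat\theta^TG\hat\theta-2\rho^2\,\tr(G^2)+2\rho^2\{\tr(G)\}^2/(n-p).
\]
Given $X$, the variable $\hat\theta^TG\hat\theta=\theta^TG\theta+2\theta^TG^2U^T\xi+\xi^TUG^3U^T\xi$ has mean $\theta^TG\theta+\tr(G^2)$. By \eqref{mom}, its conditional variance is $\lesssim\theta^TG^3\theta+\tr(G^4)\lesssim s^2$. Since $s\to\infty$, the display equals $V+o_\pr(s^2)$. By Lemma \ref{lem2}, this is $s^2\{1+o_\pr(1)\}$. The second claim follows from Theorem \ref{thm1}(a) and Slutsky's theorem.
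\pfend

\end{document}
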